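# A Propagation Framework for the Reflection Problem: Nearly Root-N Estimation under Unrestricted Homophily and Local Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the endogenous peer effect in a single network with bounded expected degrees, when latent traits drive links, covariates and outcomes in an unknown way. Such networks do not reveal the traits, so they cannot be controlled for. We show that the peer effect can nevertheless be estimated at rate $N^{-1/2+o(1)}$. The link kernel need not be smooth or of low rank. The outcome may also contain an arbitrary bounded function of a neighborhood of radius about $\log N/\log\log N$, which leaves contextual and correlated effects unrestricted. Our instruments are covariates propagated along long paths, with signed degree weights and freely fitted coefficients across path lengths. The rate holds for every nonzero peer effect and almost every value of one slope coefficient. Neither restriction can be dropped, and the exponent $1/2$ is optimal. We also obtain confidence sets that are valid without these restrictions, the exact rate $N^{-1/2}$ for block models, and an extension to directed networks.

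## 1 Introduction

Social influence among $N$ linked individuals is usually described by the linear-in-means model
$$
Y=\alpha\mathbf 1+\rho WY+\beta X+\delta WX+\varepsilon, \tag{1.1}
$$
where $W$ is the row-normalized adjacency matrix. Manski (1993) distinguished three reasons why neighbors behave alike: the endogenous effect $\rho$, contextual effects such as $\delta$, and correlated unobservables. Only the first creates a social multiplier. The instruments $W^2X,W^3X,\dots$ isolate it when the network and the covariates are exogenous. They fail under homophily, because latent traits are then correlated along paths of every length.

We estimate $\rho$ while leaving the other two explanations unspecified. The model is
$$
Y=\rho WY+\beta\xi+\Gamma. \tag{1.2}
$$
Here $\xi$ is the unobserved part of a covariate $X$ that plays no role in link formation. The term $\Gamma_i$ is an unknown function of everything, observed or not, in a neighborhood of $i$. Links depend on latent traits through an unknown kernel.

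Our starting point is the network propagation regression of Ma and Leng (2026). They replace the simultaneous equation by covariates propagated $k$ steps, give every order its own free coefficient, and let the number of orders grow slowly. We apply this idea to the confounding instead of the signal. With $Z_k$ a weighted $k$-step propagation of $X$, we seek a value $r$ and coefficients $q_l$ such that
$$
\big(Z_k+q_1Z_{k-1}+\dots+q_KZ_{k-K}\big)^\top(Y-rWY)\approx 0
$$
over a range of $k$. The coefficients absorb homophily up to an error of order $K^{-K/2}$, while sampling error grows only exponentially in $K$. The weights prevent the coefficients from absorbing peer influence as well. Taking $K\approx\log N/\log\log N$ gives a nearly parametric rate.

### 1.1 Literature Review

For exogenous networks, propagated covariates are standard instruments (Kelejian and Prucha, 1998). Bramoullé, Djebbari and Fortin (2009) identify (1.1) from them when $\rho\beta+\delta\ne0$, allowing correlated effects in the form of network fixed effects. Shalizi and Thomas (2011) show that, without restrictions on the outcome equation, influence and latent homophily are generically confounded.

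One response is to learn the traits from the network. Goldsmith-Pinkham and Imbens (2013) use a parametric model. Johnsson and Moon (2021) obtain a root-$N$ control function estimator for dense networks. Auerbach (2022) allows a nonparametric link function, also in dense networks, and leaves sparse regimes as an open direction. McFowland and Shalizi (2023) require consistently estimated latent positions, and Hayes and Levin (2026) work with low-rank networks of growing degree. With bounded expected degrees, each node has only a few links from which to infer its traits, and this route is closed.

A second response adds identifying information or settles for bounds. Jochmans (2023) combines exogenous covariates with links among third parties. Egami and Tchetgen Tchetgen (2024) require negative controls. Clark (2026) gives sensitivity bounds for a single network.

The question left open is whether one sparse network allows $\rho$ to be estimated as accurately as a dense one does. We know of no published estimator with any polynomial rate for an unrestricted kernel in this setting, even when the contextual effect is linear.

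Several of our tools have precedents. Variation in group size identifies peer effects in Lee (2007) and Graham (2008). Signed weights on Poisson counts appear in Wu and Yang (2019), and sums over self-avoiding paths in Massoulié (2014). Removing latent factors by a fitted filter goes back to Prony's method and to quasi-differencing (Holtz-Eakin, Newey and Rosen, 1988). Our filter is the regularized determinant of Carleman (1921).

### 1.2 Contributions

**A nearly parametric rate.** We estimate $\rho$ with error $N^{-1/2+o(1)}$, in time $N^{1+o(1)}$, without estimating any trait or the kernel.

**Unrestricted local effects.** The result allows nonlinear contextual effects, degree effects, shocks shared by friends, and endogenous covariates. Their range need not be known.

**Valid inference.** Our confidence set covers $\rho$ in finite samples, whether or not $\rho$ is identified.

**Sharpness.** The exponent is optimal. Identification fails for at most one value of $\beta$, and such a value can exist.

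Section 2 gives the model, the estimator and the main results. Section 3 treats block models, directed networks and unbounded errors, and Section 4 concludes. All proofs are in the Appendix.

**Notations.** For a power series $h(s)$, both $h_l$ and $[h]_l$ denote the coefficient of $s^l$. The letter $C$ denotes constants that may change from line to line and depend only on the constants $a,b,\sigma,B,\rho_0$ introduced below. Rates of the form $N^{o(1)}$ are uniform over the stated class.

## 2 The Confounded Propagation Model

### 2.1 Model Formulation

Nodes have i.i.d. latent traits $U_i$ with law $\mu$ on a standard Borel space. Given the traits, undirected links form independently with
$$
P(A_{ij}=1\mid U)=\kappa(U_i,U_j)/N,
$$
where $\kappa$ is symmetric and measurable. This is the inhomogeneous random graph of Bollobás, Janson and Riordan (2007). Put $\lambda(u)=\int\kappa(u,v)\,\mu(dv)$. Let $d_i$ be the degree of $i$, and $W_{ij}=A_{ij}/d_i$, with zero rows for isolated nodes.

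Each node carries a shock $S_i$ and each pair a shock $S_{ij}$. The shocks are i.i.d. uniform and independent of the traits and links. The covariate is $X_i=x(U_i,S_i)$, and
$$
\bar x(u)=E[X_i\mid U_i=u],\qquad \xi_i=X_i-\bar x(U_i).
$$
The *ball* of radius $R$ at $i$ is the subgraph induced on the nodes within distance $R$ of $i$, rooted at $i$ and marked with all its traits and shocks. We take $\Gamma_i=\gamma(\text{ball of radius }R\text{ at }i)$, for a measurable $\gamma$ that does not depend on node labels. The outcome solves (1.2) with $|\rho|<1$. We write $V=\beta\xi+\Gamma$.

Only $(A,X,Y)$ is observed. The objects $\mu,\kappa,x,\gamma$ are unknown.

Model (1.1), with $\varepsilon_i$ any function of $(U_i,S_i)$, is the case $\Gamma=\alpha\mathbf 1+\beta\bar x(U)+\delta WX+\varepsilon$. Further covariates go into $\Gamma$. Statements about varying $\beta$ hold $\gamma$ fixed, so they vary the effect of $\xi$ while the total effect of the traits stays the same.

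### 2.2 Estimation

Let $K$ be the least integer with $K^K\ge N$, so that $K\sim\log N/\log\log N$. We use four conditions.

- **(C1) Link formation.** $0\le\kappa\le b$ and $\lambda(u)\ge a$ for all $u$, where $0<a<b\le N$.
- **(C2) Covariate.** $|X_i|\le1$ and $\operatorname{Var}(X_i\mid U_i)\ge\sigma^2>0$.
- **(C3) Local effects.** $|\beta|\le B$, $|\Gamma_i|\le B$ and $R\le K$.
- **(C4) Peer effect.** $\rho_0\le|\rho|\le1-\rho_0$, where $0<\rho_0<1/2$.

Condition (C1) imposes no smoothness, rank or signal-strength requirement. Condition (C2) asks that link-relevant traits not determine the covariate. It is not an exogeneity condition, since $X$ and $\xi$ may both be correlated with $\Gamma$. Condition (C3) admits every fixed range once $N$ is large. Remark 1 removes the need to know $\rho_0$.

**Weights.** For an integer $D\ge1$, let $G(t)=(1-t/b)^D$ and $w(n)=G^{(n)}(0)$. Thus $w(n)=0$ for $n>D$. Define
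$$
\eta=5b(1-a/b)^D,\qquad z=\tfrac14a\rho_0e^{-b}(2D)^{-2/\rho_0},\qquad \Lambda=(D+1)\max_n|w(n)|.
$$
As $D$ grows, $\eta$ decays exponentially and $z$ only polynomially. Fix the least $D$ with $8\eta\le z$, and note that then $\eta<1$. Fix the least integer $J\ge4$ with $2^J\ge(\Lambda/\eta)^3$, and put $M=JK$.

**Instruments.** For a path $i_0,\dots,i_k$ of distinct nodes, let $n_m$ count the neighbors of $i_m$ other than its predecessor and successor on the path. Set
$$
Z_{k,i}=\sum_{\text{paths }i=i_0,\dots,i_k}w(n_0)\cdots w(n_{k-1})\,X_{i_k}. \tag{2.1}
$$
At most $(D+1)^k$ terms are nonzero, so $|Z_{k,i}|\le\Lambda^k$. Let
$$
\hat y_k=N^{-1}Z_k^\top Y,\qquad \hat g_k=N^{-1}Z_k^\top WY.
$$

**Criterion.** Write $\|h\|_\eta=\sum_l|h_l|\eta^{-l}$. Let $\mathcal Q$ be the set of real polynomials $q$ of degree at most $K$ with $q_0=1$ and $\|q-1\|_\eta\le1/2$. Define
$$
\mathcal L(r)=\min_{q\in\mathcal Q}\ \max_{2K<k\le M}\Big|\sum_{l=0}^Kq_l\,(\hat y_{k-l}-r\hat g_{k-l})\Big|. \tag{2.2}
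$$
The estimator $\hat\rho$ is the smallest minimizer of $\mathcal L$ on the grid $\{j/N:|j|\le N\}$. Each evaluation is a linear program of polylogarithmic size, and $(D+1)^M=N^{o(1)}$. The total cost is therefore $N^{1+o(1)}$.

The population moments are defined on a random tree $\mathcal T$. Its root $o$ has a trait drawn from $\mu$. The traits of the children of a node with trait $u$ form a Poisson process with intensity $\kappa(u,\cdot)\mu$, and shocks are attached as before. On $\mathcal T$, put $Y=\sum_{j\ge0}\rho^jW^jV$ and
$$
c_k=E[Z_{k,o}V_o],\qquad g_k=E[Z_{k,o}(WY)_o].
$$
Thus $c_k$ measures the invalidity of the $k$th instrument and $g_k$ its strength.

**Proposition 1 (Homophily can be filtered).** *Under (C1)–(C3), there is $q^\circ\in\mathcal Q$ such that*
$$
\Big|\sum_{l=0}^Kq^\circ_l\,c_{k-l}\Big|\le C^KK^{-K/2}\qquad\text{for all }k>2K.
$$

**Proposition 2 (Influence survives the weights).** *Under (C1)–(C4), for each $k\ge1$,*
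$$
g_k=\theta_k(\beta-\beta_k^*),\qquad |\theta_k|\ge\sigma^2z^k,
$$
*where $\theta_k$ and $\beta_k^*$ do not depend on $\beta$.*

The two propositions reflect a difference between the mechanisms. Given a node's trait, homophily passes through it in the same way however many other neighbors it has. Influence is diluted by those neighbors. The weights almost cancel the first kind of transmission and leave much of the second. Filters in $\mathcal Q$ can remove only components that decay faster than $\eta^k$, and $z\ge8\eta$.

**Theorem 1 (Nearly Parametric Rate).**

*(i) Uniformly over all models that satisfy (C1)–(C4) and*
$$
|\beta-\beta_M^*|\ge2^{-M}, \tag{2.3}
$$
*with probability tending to one,*
$$
|\hat\rho-\rho|\le N^{-1/2}\exp\Big(\frac{C\log N}{\log\log N}\Big). \tag{2.4}
$$

*(ii) Fix any $(\rho,\mu,\kappa,x,\gamma)$ satisfying (C1)–(C4) for large $N$. For Lebesgue-almost every $\beta\in[-B,B]$, condition (2.3) holds for all large $N$, and so (2.4) holds with probability tending to one.*

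Condition (2.3) generalizes the classical rank condition. Suppose $X$ is a centered randomized treatment and $\Gamma=\delta WX+\varepsilon$, with $X$ independent of the network and of $\varepsilon$. The identity $W^2(I-\rho W)^{-1}=\rho^{-1}\{W(I-\rho W)^{-1}-W\}$ then gives $\beta_k^*=-\delta/\rho$ for all $k\ge2$. For large $N$, (2.3) is therefore the requirement $\rho\beta+\delta\ne0$.

### 2.3 Confidence Sets and Limits to Estimation

Following Anderson and Rubin (1949), we invert the moment restrictions. Let
$$
\mathcal C=\{r\in[-1,1]:\mathcal L(r)\le C_1^MN^{-1/2}\},
$$
where $C_1=C_1(a,b,B,\rho_0)$ is the constant in (A.5).

**Theorem 2 (Valid Inference).** *Under (C1)–(C3), for every $|\rho|<1$ and every $\beta$,*
$$
P(\rho\in\mathcal C)\ge1-2^{-M}.
$$
*If (C4) and (2.3) also hold, then with probability tending to one, uniformly, the diameter of $\mathcal C$ is bounded by the right side of (2.4).*

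In particular, rejecting $\rho=0$ when $0\notin\mathcal C$ is a valid test under arbitrary homophily and local interference.

**Corollary 1 (At Most One Exception).** *Fix $(\rho,\mu,\kappa,x,\gamma)$ as in Theorem 1(ii). The following holds for all $\beta\in[-B,B]$ with at most one exception. Any fixed model of finite range that satisfies (C1)–(C3), and gives the same law to $(A,X,Y)$ for every $N$, has the same $\rho$.*

**Remark 1.** Build $\mathcal C$ with $\rho_0=1/j$ for $3\le j\le j_N$, where $j_N\to\infty$ and $j_N\le K$, and intersect these sets. By Theorem 2, the intersection has coverage at least $1-K2^{-4K}$. For any fixed $\rho\neq0$, it eventually lies inside one set for which (C4) holds. Any point of the intersection therefore attains the rate $N^{-1/2+o(1)}$ for every $0<|\rho|<1$ and almost every $\beta$.

**Theorem 3 (Limits).** *Let $\kappa\equiv a$, and let the $X_i$ be independent uniform signs.*

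*(i) There is a choice of $(\beta,\gamma)$ satisfying (C3), with $\beta\ne0$ and all $\beta_k^*=0$, for which no estimator has error $o_P(N^{-1/2})$ uniformly over $\rho\in[\rho_0,1-\rho_0]$.*

*(ii) If $\Gamma=-\rho\beta WX$, the law of the data does not depend on $\rho$.*

Part (ii) shows that an exceptional $\beta$ can exist at every $\rho$. It also shows that the model with $\rho=0$ and $\Gamma=0$ is unidentified for every $\beta$. Neither restriction in Theorem 1 can therefore be removed.

## 3 A General Framework

### 3.1 Block Models

When the kernel has finite rank, a filter of fixed length removes homophily exactly.

**Theorem 4 (Root-N Rate).** *Suppose $\kappa$ has rank at most $r_0$, as in any block model with $r_0$ blocks. There is $K_0=K_0(r_0,a,b,\sigma,B,\rho_0)$ with the following property. Use a fixed $K\ge K_0$ in place of the choice above, with $M=JK$. Then $\hat\rho-\rho=O_P(N^{-1/2})$, uniformly under (C1)–(C4) and (2.3).*

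The blocks need not be recoverable, or even detectable. The excluded interval of $\beta$ can be made as short as desired by increasing $K$.

### 3.2 Directed Networks

Now let the pairs $(A_{ij},A_{ji})$, $i<j$, be independent given the traits. They equal $(1,1)$, $(1,0)$ and $(0,1)$ with probabilities
$$
\kappa_2(U_i,U_j)/N,\qquad \kappa_1(U_i,U_j)/N,\qquad \kappa_1(U_j,U_i)/N,
$$
where $\kappa_2$ is symmetric. Reciprocity is thus arbitrary. Put $\kappa=\kappa_1+\kappa_2$ and assume $N\ge2b$. Degrees and the counts $n_m$ refer to out-neighbors, and paths follow the arcs. Balls are taken in the underlying undirected graph, with orientations recorded.

**Theorem 5 (Directed Networks).** *Theorems 1 and 2 and Corollary 1 hold in this model.*

### 3.3 Unbounded Errors

**Corollary 2.** *Theorem 1(ii) holds for almost every $\beta\in\mathbb R$ if the bounds on $\beta$ and $\Gamma$ are replaced by $P(|\Gamma_i|>t)\le Be^{-t/B}$ for all $t>0$ and all $N$.*

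This covers Gaussian errors and contextual effects that are linear in sums.

## 4 Conclusion

One bounded-degree network suffices to estimate the endogenous peer effect at a nearly parametric rate, with homophily, contextual effects and local shocks left unspecified. The result relies on two structural assumptions, which is why it does not conflict with Shalizi and Thomas (2011): influence is linear in the neighbors' mean outcome, and links are independent given the traits.

The contribution is theoretical. Our constants are far too large for direct use at realistic sample sizes, and we report no simulations. We have not determined whether the factor $N^{o(1)}$ is necessary for kernels of infinite rank. Practical choices of weights, and networks with transitivity, are natural next problems.

## Appendix: Proofs

We use $|V_i|\le3B$ throughout, and $|Y_i|\le3B/\rho_0$ under (C4). Propositions 1 and 2 and Lemmas 2 and 3 hold for any $K$ with $R\le K$ and $M=JK$. They do not use $K^K\ge N$.

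### A.1 Preliminaries

**Lemma 1.** *Let $F_i$ be a fixed function of the ball of radius $L\ge1$ at $i$, with $|F_i|\le1$. Let $\bar F$ be its expectation at the root of $\mathcal T$. Then*
$$
E\Big(N^{-1}\sum_iF_i-\bar F\Big)^2\le C^L/N.
$$

*Proof.* Generate the network by drawing an Erdős–Rényi graph with edge probability $b/N$, independent of the traits, and keeping each edge with probability $\kappa/b$. The same thinning turns a Poisson$(b)$ Galton–Watson tree with i.i.d. traits into $\mathcal T$. It therefore suffices to couple unmarked balls.

Explore the Erdős–Rényi graph breadth first from nodes 1 and 2, to depth $L$. Suppose $s$ nodes have been discovered when a node is processed. Its number of new neighbors is $\mathrm{Bin}(N-s,b/N)$, which is within $(b^2+bs)/N$ of Poisson$(b)$ in total variation. An untested edge to a discovered node is present with probability at most $bs/N$.

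Let $\Sigma$ be the total size of two independent Poisson$(b)$ trees cut at depth $L$. Summing over steps, the two balls can be coupled with these trees, with failure probability at most
$$
E[\Sigma(b^2+2b\Sigma)]/N\le C^L/N.
$$
Hence $|E(F_1-\bar F)(F_2-\bar F)|\le8C^L/N$. Exchangeability completes the proof. ∎

Next, iterating the Mecke equation (Last and Penrose, 2017, Theorem 4.1) gives, for bounded $\Phi$,
$$
E\sum_{\text{paths }o=i_0,\dots,i_k}\Phi=\int E[\Phi\mid u_0,\dots,u_k]\ \mu(du_0)\prod_{m=1}^k\kappa(u_{m-1},u_m)\,\mu(du_m). \tag{A.1}
$$
On the right, the path has traits $u_0,\dots,u_k$. Each $i_m$ independently receives a *side forest*: $n_m\sim\mathrm{Poisson}(\lambda(u_m))$ further children, with i.i.d. subtrees generated as in $\mathcal T$.

Finally, let $n\sim\mathrm{Poisson}(\lambda)$, and let $\phi_j\in[0,1]$ be i.i.d. and independent of $n$. Taylor's formula for $G$ gives
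$$
E\Big[w(n)\prod_{j=1}^n\phi_j\Big]=e^{-\lambda}G(\lambda E\phi_1). \tag{A.2}
$$

### A.2 Proof of Proposition 1

By (A.2), the mean weight of a path node with trait $u$ is
$$
\psi(u)=e^{-\lambda(u)}G(\lambda(u))\in[0,(1-a/b)^D].
$$
Let $T$ be the operator on $L^2(\mu)$ with kernel $\psi(u)^{1/2}\kappa(u,v)\psi(v)^{1/2}$. It is self-adjoint, with Hilbert–Schmidt norm at most $\eta/5$.

Apply (A.1) with $k>K$. Since $R\le K$, the variable $V_o$ depends only on the marks along $i_0,\dots,i_K$ and on the side forests of $i_0,\dots,i_{K-1}$. Integrate out these variables and $u_0,\dots,u_{K-1}$, together with the first $K$ weights and kernel factors. This leaves a function $F(u_K)$ that does not depend on $k$, with $|F|\le3B(b\max|w|)^K$.

The remaining weights contribute $\psi(u_K)\cdots\psi(u_{k-1})$, and the covariate contributes $\bar x(u_k)$. Therefore
$$
\tilde c_j:=c_{K+1+j}=\langle f,T^jf'\rangle,\qquad j\ge0,
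$$
where $f=\psi^{1/2}F$ and $f'=\psi^{1/2}\int\kappa(\cdot,v)\bar x(v)\,\mu(dv)$. Expanding in an eigenbasis of $T$,
$$
\tilde c_j=\sum_l\alpha_l\tau_l^j,\qquad \sum_l|\alpha_l|\le C^K,\qquad \sum_l\tau_l^2\le(\eta/5)^2. \tag{A.3}
$$

Define the entire function $q^*(s)=\prod_l(1-\tau_ls)e^{\tau_ls}$. For complex $y$,
$$
|(1-y)e^y|\le e^{|y|^2/2},\qquad |e^y|\le e^{1/2}e^{|y|^2/2}.
$$
The first bound follows from $|1-y|^2\le\exp(-2\operatorname{Re}y+|y|^2)$. With $\tilde c(s)=\sum_j\tilde c_js^j=\sum_l\alpha_l/(1-\tau_ls)$, the product $q^*\tilde c$ is entire, and
$$
|q^*(s)|\le e^{\eta^2|s|^2/50},\qquad |q^*(s)\tilde c(s)|\le C^Ke^{\eta^2|s|^2/50}. \tag{A.4}
$$
Cauchy's estimate on the circle $|s|=5\sqrt j/\eta$ gives, for $j\ge1$,
$$
|q_j^*|\le(\sqrt e\,\eta/5)^jj^{-j/2},\qquad |[q^*\tilde c]_j|\le C^Kj^{-j/2}.
$$
Since $\sqrt e/5<0.33$, we have $\|q^*-1\|_\eta\le0.33/0.67<1/2$. So the truncation $q^\circ$ of $q^*$ at degree $K$ lies in $\mathcal Q$.

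For $k>2K$, put $j=k-K-1\ge K$. Then
$$
\sum_{l=0}^Kq_l^\circ c_{k-l}=[q^*\tilde c]_j-\sum_{K<l\le j}q_l^*\tilde c_{j-l}.
$$
Since $|\tilde c_j|\le C^K$ for all $j$, both terms are at most $C^KK^{-K/2}$ in absolute value. ∎

### A.3 Proof of Proposition 2

Let $H=W(I-\rho W)^{-1}$, so that $WY=HV$. Then
$$
g_k=\beta\theta_k+E[Z_{k,o}(H\Gamma)_o],\qquad \theta_k=E[Z_{k,o}(H\xi)_o].
$$
Neither expectation involves $\beta$. It remains to bound $|\theta_k|$ from below.

Given the tree and the traits, $E[\xi_jX_l]$ is zero for $j\neq l$. For $j=l$ it equals $\sigma^2(U_l):=\operatorname{Var}(X_l\mid U_l)$. Off the diagonal, $H$ agrees with $\rho^{-1}(I-\rho W)^{-1}$. Hence
$$
\theta_k=\rho^{-1}E\sum_{\text{paths}}w(n_0)\cdots w(n_{k-1})\,\sigma^2(U_{i_k})\,[(I-\rho W)^{-1}]_{i_0i_k}.
$$

*Step 1: reduction to walks on the path.* The last factor is an absolutely convergent sum over walks from $i_0$ to $i_k$, in which a step out of node $i$ has weight $\rho/d_i$.

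For a side child $j$ of $i_m$, let $t_j$ be the time a simple random walk started at $j$ takes to reach $i_m$. Put $h_j=E[\rho^{t_j+1};\,t_j<\infty]$, where the expectation is over the walk only. Since $t_j$ is odd, $0\le h_j\le\rho^2$. Also, $h_j$ depends only on the subtree at $j$.

A single excursion from $i_m$ into its side forest has total weight $\sum_jh_j/d_{i_m}$. Finite sequences of excursions, including the empty one, therefore have total weight $d_{i_m}/\ell_m$, where
$$
\ell_m=\nu_m+\sum_{j=1}^{n_m}(1-h_j)
$$
and $\nu_m\in\{1,2\}$ is the number of path edges at $i_m$. Consequently,
$$
[(I-\rho W)^{-1}]_{i_0i_k}=d_{i_k}\sum_\omega\rho^{|\omega|}\prod_{m=0}^k\ell_m^{-v_m(\omega)}.
$$
Here $\omega$ runs over nearest-neighbor walks from $0$ to $k$ on $\{0,\dots,k\}$, with length $|\omega|$ and $v_m(\omega)\ge1$ visits to $m$. Every $|\omega|$ has the parity of $k$. The absolute values of the terms sum to at most $1/\rho_0$, so we may take expectations term by term.

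*Step 2: all walks contribute with the same sign.* Under (A.1) the side forests are independent, so each term factorizes over $m$. For $m<k$, use $\ell^{-v}=\int_0^\infty t^{v-1}e^{-t\ell}dt/(v-1)!$ and (A.2):
$$
E[w(n_m)\ell_m^{-v}\mid u_m]=\frac{e^{-\lambda(u_m)}}{(v-1)!}\int_0^\infty t^{v-1}e^{-\nu_mt}\,G\Big(\lambda(u_m)\,E[e^{-t(1-h_1)}\mid u_m]\Big)\,dt.
$$
Because $1-h_1\ge\rho_0$, the argument of $G$ lies in $[0,be^{-\rho_0t}]$. On $[0,b]$, the function $G$ is nonnegative and decreasing. So every such factor is nonnegative, although $w$ alternates in sign. The factor at $m=k$ carries no weight and is also nonnegative.

*Step 3: the direct walk.* We may thus keep only the walk $0,1,\dots,k$, for which all $v_m=1$. For $t\ge\log(2D)/\rho_0$, the value of $G$ above is at least $(1-1/(2D))^D\ge1/2$. Each factor with $m<k$ is therefore at least
$$
\tfrac14e^{-b}(2D)^{-2/\rho_0}=z/(a\rho_0).
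$$
The last factor is at least $\sigma^2$, since $d_{i_k}\ge\ell_k$. The measure in (A.1) has total mass at least $a^k$. Hence
$$
|\theta_k|\ge|\rho|^{k-1}\sigma^2\{z/(a\rho_0)\}^ka^k\ge\sigma^2z^k.\qquad∎
$$

### A.4 Two Lemmas on the Criterion

Define the observable first-stage statistic
$$
\hat F=|\hat g_M|-9\eta^{M-3K}\max_{1\le k\le3K}|\hat g_k|.
$$

**Lemma 2.** *If $\hat F>0$ and $\mathcal L(r),\mathcal L(r')\le\epsilon$, then $|r-r'|\le12\epsilon/\hat F$.*

*Proof.* Assume $r\ne r'$. Let $q,q'\in\mathcal Q$ attain the two minima, and put $p=qq'$. Regard $\hat y$ and $\hat g$ as polynomials with coefficients indexed by $1,\dots,M$. Then
$$
(r'-r)\,p\hat g=q'\cdot q(\hat y-r\hat g)-q\cdot q'(\hat y-r'\hat g).
$$
Each filter has degree at most $K$, and its coefficients have absolute sum at most $3/2$. It follows that
$$
|[p\hat g]_k|\le\frac{3\epsilon}{|r-r'|}\quad(3K<k\le M),\qquad |[p\hat g]_k|\le\frac94\max_{j\le3K}|\hat g_j|\quad(k\le3K).
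$$
The norm $\|\cdot\|_\eta$ is submultiplicative, so the Neumann series gives $\|1/q\|_\eta\le2$ and $\|1/q'\|_\eta\le2$. Thus $\|1/p\|_\eta\le4$, and $\sum_{l\ge j}|[1/p]_l|\le4\eta^j$ for every $j\ge0$.

Substituting these bounds into $\hat g_M=\sum_k[1/p]_{M-k}[p\hat g]_k$ gives $\hat F\le12\epsilon/|r-r'|$. ∎

**Lemma 3.** *Under (C1)–(C4) and (2.3), for $K$ larger than a constant,*
$$
P\big(\hat F\ge\tfrac12\sigma^2(4\eta)^M\big)\ge1-C^M/N.
$$

*Proof.* Proposition 2 and (2.3) give $|g_M|\ge\sigma^2(z/2)^M\ge\sigma^2(4\eta)^M$. Since $|\hat g_k|\le C\Lambda^k$, the term subtracted in $\hat F$ is at most
$$
C\eta^M(\Lambda/\eta)^{3K}\le C(2\eta)^M,
$$
by the choice of $J$.

Choose $L\le CM$ with $(1-\rho_0)^L\Lambda^M\le\eta^M$. Replace $WY$ by $\sum_{j<L}\rho^jW^{j+1}V$. This changes $\hat g_M$ and $g_M$ by at most $C\eta^M$. The resulting summands are bounded by $C\Lambda^M$ and depend on balls of radius at most $CM$. By Lemma 1 and Chebyshev's inequality, their average is within $\eta^M$ of its value on $\mathcal T$, except with probability $C^M/N$.

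Outside that event, $\hat F\ge\sigma^2(4\eta)^M-C(2\eta)^M$, which proves the claim. ∎

### A.5 Proofs of Theorems 1 and 2 and Corollary 1

Put $\hat c_k=\hat y_k-\rho\hat g_k=N^{-1}\sum_iZ_{k,i}V_i$. For $k>K$, each summand depends on a ball of radius $k$ and is bounded by $3B\Lambda^k$. Lemma 1 gives $E(\hat c_k-c_k)^2\le C^k/N$. By Chebyshev's inequality,
$$
\max_{K<k\le M}|\hat c_k-c_k|\le(4C)^{M/2}N^{-1/2}
$$
except with probability $M4^{-M}\le2^{-M}$. Now use the filter of Proposition 1 and $K^{-K/2}\le N^{-1/2}$. We obtain a constant $C_1$, depending only on $a,b,B,\rho_0$, such that
$$
P\big(\mathcal L(\rho)\le C_1^MN^{-1/2}\big)\ge1-2^{-M}. \tag{A.5}
$$
This is the coverage statement of Theorem 2. It uses neither (C4) nor (2.3).

Under (C4), $\mathcal L$ is Lipschitz with constant $C\Lambda^M$, so $\mathcal L(\hat\rho)\le\mathcal L(\rho)+C^M/N$. On the event of Lemma 3, Lemma 2 yields
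$$
|\hat\rho-\rho|\le C^M\{\mathcal L(\rho)+1/N\},\qquad \operatorname{diam}\mathcal C\le C^MN^{-1/2}. \tag{A.6}
$$
Since $M=O(\log N/\log\log N)$, we have $C^M/N\to0$. Theorem 1(i) and the rest of Theorem 2 follow from (A.5) and (A.6).

For Theorem 1(ii), the values of $\beta$ that violate (2.3) at a given $K$ form an interval of length $2^{1-JK}$. These lengths are summable in $K$. By the Borel–Cantelli lemma, almost every $\beta$ lies in only finitely many of the intervals.

For Corollary 1, note that if (2.3) fails for all large $K$, then $\beta=\lim_K\beta^*_{JK}$. At most one $\beta$ has this property. For any other $\beta$, the diameter of $\mathcal C$ tends to zero in probability along a subsequence of sample sizes. By (A.5), $\mathcal C$ covers the peer effects of both models with probability tending to one. The two effects are therefore equal. ∎

### A.6 Proof of Theorem 3

For (ii), we have $\xi=X$ and $V=\beta(I-\rho W)X$. Hence $Y=\beta X$ for every $\rho$.

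For (i), rescale so that $B=1$. Take $\beta=1$ and $\Gamma_i=\varepsilon_i$, where the $\varepsilon_i$ are i.i.d., independent of $(A,X)$, with density $\varphi(e)=\cos^2(\pi e/2)$ on $[-1,1]$. Then $E[Z_{k,o}(H\Gamma)_o]=0$, so $\beta_k^*=0$.

Given $(A,X)$, the density of $Y$ at parameter $r$ is
$$
p_r(y)=|\det(I-rW)|\prod_i\varphi\big((y-rWy-X)_i\big).
$$
Put $\chi_i=(\varphi'/\varphi)(\varepsilon_i)$ and $H=W(I-rW)^{-1}$. The score is
$$
-\sum_iH_{ii}(1+\chi_i\varepsilon_i)-\sum_{i\ne j}H_{ij}\chi_i\varepsilon_j-\sum_i\chi_i(HX)_i.
$$
We have $E\chi_i=E\varepsilon_i=0$, $E\chi_i\varepsilon_i=-1$ and $E\chi_i^2<\infty$. The Fisher information is therefore at most $C(\|H\|_F^2+\|HX\|_2^2)$. This is at most $CN$, because each row of $H$ has $\ell_1$ norm at most $1/\rho_0$.

Since $\sqrt\varphi$ is Lipschitz, $\sqrt{p_r(y)}$ is absolutely continuous in $r$. Thus
$$
\|\sqrt{p_r}-\sqrt{p_{r'}}\|_2\le C\sqrt N\,|r-r'|.
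$$
The law of $(A,X)$ does not depend on $r$. So two parameters a sufficiently small multiple of $N^{-1/2}$ apart give laws within total variation $1/2$. Le Cam's two-point argument proves (i). ∎

### A.7 Proofs for Section 3

*Proof of Theorem 4.* The operator $T$ has at most $r_0$ nonzero eigenvalues. Hence $q^*(s)=P(s)e^{\bar\tau s}$, where $P(s)=\prod_l(1-\tau_ls)$ and $\bar\tau=\sum_l\tau_l$. We have $\|P\|_\eta\le(6/5)^{r_0}$ and $|\bar\tau|\le r_0\eta/5$.

Replace the exponential by its Taylor polynomial of degree $K-r_0-1$, and call the result $q$. Then $\|q-q^*\|_\eta\to0$ as $K\to\infty$, uniformly over the class. Since $\|q^*-1\|_\eta\le0.33/0.67<1/2$, we have $q\in\mathcal Q$ for all large $K$.

This filter has degree below $K$ and vanishes at $1/\tau_l$ for each nonzero $\tau_l$. By (A.3), $\sum_lq_lc_{k-l}=0$ for all $k>2K$. With $K$ fixed, Lemma 1 now gives $\mathcal L(\rho)=O_P(N^{-1/2})$, and (A.6) completes the proof. ∎

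*Proof of Theorem 5.* Three steps change.

First, the underlying graph is a thinning of an Erdős–Rényi graph with edge probability $2b/N$, so Lemma 1 holds. In the limiting tree, the side out-neighbors of a node with trait $u$ are Poisson with intensity $\kappa(u,\cdot)\mu$. In (A.1), each path edge is one-way with intensity $\kappa_1$ or mutual with intensity $\kappa_2$. The counts $n_m$ do not depend on these states.

Second, $\tilde c_j=\langle f,T^jf'\rangle$ holds as before, but $T$ need not be self-adjoint. We use Carleman's inequalities (Carleman, 1921; Dunford and Schwartz, 1963, Section XI.6). Let $T$ be Hilbert–Schmidt with eigenvalues $\tau_l$, and let $q^*(s)=\prod_l(1-\tau_ls)e^{\tau_ls}$. Then $q^*(s)$ and $q^*(s)(I-sT)^{-1}$ are entire, with
$$
|q^*(s)|\le e^{|s|^2\|T\|_{HS}^2/2},\qquad \|q^*(s)(I-sT)^{-1}\|\le e^{(1+|s|^2\|T\|_{HS}^2)/2}.
$$
These give (A.4). The coefficients of $q^*$ are real because $T$ is real, and $|\tilde c_j|\le C^K$ because $\|T\|\le1$. Proposition 1 follows as before.

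Third, in Proposition 2, condition also on the states of the path edges. Walks use only the available arcs, and $\nu_m$ counts the path arcs leaving $i_m$. For $m<k$ we still have $\nu_m\in\{1,2\}$. A one-way side child has $h_j=0$, and a child that only points to $i_m$ is never visited. The factor $d_{i_k}/\ell_k$ is read as 1 if $d_{i_k}=0$. Steps 2 and 3 then hold for every configuration of states, and summing over states restores $\kappa$.

The remaining arguments are unchanged. ∎

*Proof of Corollary 2.* Truncate $\Gamma$ at $\pm M^2$. Since $M^2/\log N\to\infty$, this leaves the data unchanged with probability tending to one. Divide $Y$, $\beta$ and $\Gamma$ by $M^2$, which does not change $\hat\rho$.

For large $N$, Theorem 1(i) applies with $B=1$. It excludes an interval of $\beta$ of length $2M^22^{-M}$, which depends on $N$ only through $K$. These lengths are summable in $K$, so the Borel–Cantelli lemma applies again. ∎
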